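# Exact exponents of intermittent dislocation flow

Claude

*Autonomous unpublished manuscript*

**Crystals creeping by dislocation glide emit acoustic bursts with power-law distributed energies, and a two-dimensional model of interacting dislocations behaves similarly [1]. The exponents of that model have been known only from numerical fits and approximate theories. Here we derive the asymptotic exponents from the full many-body dynamics, with pair creation and annihilation, at any density and stress and for any finite observation time. Below the cutoff set by the annihilation distance, the peak energy of the local signal has exponent 3/2. The energy sampled in time has exponent 5/2, and dislocation velocities have exponent 4 rather than the accepted value 3. We also obtain the whole spectrum of intermittency exponents of the slip. The proofs rest on a bound on dislocation displacements that does not depend on the size of the crystal. They show that the highest peaks are two-body events, whose scale-free statistics need no critical stress.**

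Miguel *et al.* [1] measured an energy exponent $\tau_E=1.60\pm0.05$ for acoustic bursts in ice. Their simulations gave $1.8\pm0.2$ for the energy sampled in time, and $2.5$ for intermediate velocities. They asked whether these fluctuations reflect a critical point and whether the exponents obey scaling laws. Later experiments on hexagonal crystals often found values near $3/2$ [2]. That value follows from the peak-velocity distribution of mean-field depinning [3], but simulations show that the dislocation model lies outside this universality class [4].

For velocities, the accepted tail is $v^{-3}$. It was obtained for the internal stress in Ref. [5], and extended to velocities through cluster expansions with assumed pair correlations [6,7]. Rigorous work on many dislocations has concentrated on mean-field limits [8,9]. We know of no earlier proof of a burst exponent for the interacting system, at any size.

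We consider edge dislocations of signs $s_i=\pm1$ at points $z_i=(x_i,y_i)$ of a periodic square cell of side $L\ge1$. They glide at fixed heights $y_i$ according to

$$
v_i=\dot x_i=s_i\Big[\sigma(t)+\sum_{j\ne i}s_jK_L(z_i-z_j)\Big],\tag{1}
$$

where the applied stress $\sigma(t)$ is bounded. The kernel $K_L=-\partial_xW_L$ is the periodic version of

$$
K(x,y)=\frac{x(x^2-y^2)}{(x^2+y^2)^2}.
$$

The potential $W_L$ has Fourier multiplier $4\pi k_y^2/|k|^4$. We fix its additive constant by $W_L(z)=W_1(z/L)-\log L$. Near the origin $W_1$ differs from $-\log|z|-y^2/|z|^2$ by a smooth function. Hence, with $|z|$ the periodic distance and uniformly in $L$,

$$
|W_L(z)|\le C(1+|\log|z||),\qquad |\nabla^nK_L(z)|\le C_n|z|^{-1-n},\tag{2}
$$

and $|K_L-K|\le C$ for $|z|\le1/4$.

Dislocations appear in opposite-sign pairs at $b\pm\zeta/2$. The separations $\zeta$ are independent copies of a vector with $|\zeta|\le1$ whose vertical component has a bounded density. The initial centres $b$ form a Poisson process of density $\rho$. Further pairs are proposed at Poisson rate $\lambda$ per unit area. They are accepted with a probability that may depend on time and, in a translation-invariant way, on the configuration. Opposite dislocations annihilate as soon as their distance is at most $a\in[0,1]$, with ties broken at random.

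Heights are almost surely distinct, so the dynamics is well defined. Taking $L=1$ and $\zeta$ uniform on the unit square gives independent uniform positions. After rescaling, this covers any fixed cell.

The signal is recorded during a period $[t_1,T]$ in the unit square $\Lambda$ centred at the origin:

$$
V(t)=\sum_{z_i\in\Lambda}|v_i|,\qquad E=V^2 .
$$

Keeping only speeds above $|\sigma|$, as in Ref. [1], changes nothing below. For lower bounds we assume that $\lambda>0$ and that proposals during $[t_1,T]$ are accepted with probability at least $p_0>0$. Alternatively, one may assume $t_1=0$ and $\rho>0$.

Constants may depend on $\rho,\lambda,p_0,\sup|\sigma|,t_1,T$ and the law of $\zeta$, but **never on $L$ or $a$**. The same holds for every $o(1)$. Brackets denote ensemble averages.

**Theorem 1.** *The following quantities have moments of all orders, bounded uniformly in $L$ and $a$: the largest distance from its birthplace reached up to time $T$ by any dislocation that visits $\Lambda$, and the integrated energy $Q=\int_0^TV^2dt$.*

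Let $V_{\max}$ be the supremum of $V$ on $[t_1,T]$. Let $\Theta(u)$ be the time in that period during which $V>u$, and $N(u,t)$ the number of dislocations in $\Lambda$ faster than $u$.

**Theorem 2.** *As $u\to\infty$, uniformly in $L\ge1$ and $a\le1/(8u)$,*

$$
\langle\Theta(u)\rangle=u^{-3+o(1)},\qquad \int_{t_1}^T\langle N(u,t)\rangle\,dt=u^{-3+o(1)}.\tag{3}
$$

*If in addition $L\le e^{\sqrt u}$, then*

$$
\mathbb P(V_{\max}>u)=u^{-1+o(1)}.\tag{4}
$$

*The upper bounds hold for all $a\le1$. In the range of (4), given $V_{\max}>u$, the following has probability at least $1-u^{-1/2}$ for large $u$. There are two dislocations, with heights less than $u^{-9/10}$ apart, such that all the others together contribute at most $u^{2/3}$ to $V$ throughout the period.*

We assign the exponent $\tau$ to a cumulative tail with power $1-\tau$. Then (4) gives $\tau_E=3/2$ for the peak energy. Equation (3) gives $5/2$ for the time-sampled energy and $\nu=4$ for the velocities.

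To describe the slip over short times, set $V=0$ outside $[t_1,T]$ and let $S_\Delta(t)=\int_t^{t+\Delta}V\,dt'$.

**Theorem 3.** *For each $q\ge1$, as $\Delta\to0$, uniformly in $L\ge 1$ and $a\le\sqrt\Delta/8$,*

$$
\int\langle S_\Delta(t)^q\rangle\,dt=\Delta^{\zeta_q+o(1)},\qquad \zeta_q=\min\Big\{q,\frac{q+3}2\Big\}.\tag{5}
$$

A laminar flow would have $\zeta_q=q$ for all $q$.

The exponents are easy to guess. Opposite dislocations on planes a distance $1/u$ apart reach a speed of order $u$ for a time of order $u^{-2}$. Such planes occur with probability of order $1/u$. Counting of this kind goes back to Bray's argument for defects in phase ordering [10]. The difficulty is to show that collective motion under unscreened forces cannot change the count in a large crystal.

To do so we attach a random length to each point, in the spirit of Dobrushin and Fritz [11]. We also use the force symmetrization familiar from point vortices [12], and an estimate that loses regularity with time, as in Ref. [13].

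Two classical facts are needed [14]. The maximal function $Mf(w)$, the supremum of the averages of $|f|$ over discs centred at $w$, satisfies $|\{Mf>\alpha\}|\le C\|f\|_1/\alpha$. Both $M$ and the periodic Riesz transforms are bounded on $L^p$ for $1<p<\infty$, with norms locally bounded in $p$. By scaling, these constants do not depend on $L$.

*Counting glide planes.* Label all dislocations present initially or proposed up to time $T$, whether accepted or not. Let $b_j$ be the centre of the pair to which $j$ belongs. Put $z_j=b_j$ until $j$ is born, and freeze $z_j$ at the midpoint of the annihilating pair when it dies. The two jumps of $z_j$ are each at most $1/2$.

Let $I(w,r)=\{j:|b_j-w|\le20r\}$. Call $(w,r)$ *regular* if, for every real $n\ge1$, each interval of length $n/r$ contains at most

$$
\kappa\,(n+\sqrt n\,\log r)
$$

heights of members of $I(w,r)$. Here $\kappa$ is a large constant. For a regular $(w,r)$ and any $y$,

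$$
|I(w,r)|\le Cr^2,\qquad \sum_{j\in I(w,r)}\min\{r,|y-y_j|^{-1}\}\le Cr\log r .\tag{6}
$$

The second bound follows by summing over the shells $|y-y_j|\sim2^k/r$.

Put $\epsilon=1/(2\kappa r)$. If $n\ge2\kappa$ members of $I(w,r)$ have heights linked by steps of at most $\epsilon$, regularity gives $n\le n/2+\sqrt{\kappa n/2}\,\log r$. Any such chain therefore has at most

$$
m=2\kappa\log^2r\tag{7}
$$

members.

Fix a large power of two $r_*$. Let $R_0(w)$ be the least dyadic $r\ge r_*$ such that $(w,r')$ is regular for every dyadic $r'\ge r$. Define

$$
D_j(t)=\max\Big\{R_0(b_j),\ \sup_{s\le t}|z_j(s)-b_j|\Big\},
$$

$$
R(w,t)=\max\Big\{R_0(w),\ \max_{j:\,|w-b_j|\le4D_j(t)}D_j(t)\Big\}.
$$

Both are nondecreasing in $t$, and the law of $R$ is translation invariant.

**Lemma 1.** *For every $p$, $\langle R(0,0)^p\rangle\le C_p$.*

*Proof.* We have $D_j(0)=R_0(b_j)$. So if $R(0,0)=2r>r_*$, some $(w,r)$ with $|w|\le8r$ is not regular. Enlarge the offending interval to one with endpoints in $\mathbb Z/r$. Its length $n/r$ grows by a factor of at most 3, and only $O(r^4)$ such intervals need be considered.

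Among the labels with $|b_j|\le28r$, those of one sign then have more than $k=\frac\kappa6(n+\sqrt n\log r)$ heights in this interval. This count is Poisson, with mean $\mu\le Cn$. For large $\kappa$, the probability is at most

$$
(e\mu/k)^k\le\exp\big\{-\sqrt n\,\log r\,[1+\log(1+\log r/\sqrt n)]\big\}.
$$

This is at most $e^{-(\log r)^{3/2}}$ for $n\ge\log r$, and at most $e^{-\frac12\log r\log\log r}$ otherwise. Both bounds decay faster than every power of $r$. ∎

*The stress from distant dislocations.* The next three lemmas hold for each realization. Their norms are taken over the cell.

**Lemma 2.** *There is a translation-covariant field $H\ge0$, with $\|H(\cdot,t)\|_p\le C_p\|R(\cdot,t)\|_p$ for $p\ge2$, that has the following property. If $r\ge R(w,t)$ is dyadic, every living dislocation $i$ within $4r$ of $w$ belongs to $I=I(w,r)$, and*

$$
v_i=s_i\sum_{j\in I\setminus\{i\},\ \mathrm{living}}s_jK_L(z_i-z_j)+O\big(r\log r+H(w,t)\big).\tag{8}
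$$

*Proof.* Write $\ell_j=|b_j-w|$, and call $j$ *far* if $j\notin I$. A far $j$ has $D_j<\ell_j/4$. Otherwise $D_j\le R(w,t)\le r$, which would give $\ell_j\le4r$. Far labels therefore stay at least $15r$ from $w$, and they have $D_j\le L/4$.

Let $\sum'$ run over the labels with $D_j\le L/4$. Let $B_j$ be the disc of radius $D_j$ about $b_j$, and $\varphi_j$ a fixed smooth probability density rescaled to $B_j$. With $d_j=z_j-b_j$, the shortest representative, set

$$
f={\sum}'s_jd_j\varphi_j,\qquad h={\sum}'D_j^{-1}\mathbf 1_{B_j},\qquad J(w)={\sum}'\frac{D_j^2}{(D_j+\ell_j)^3},
$$

$$
H=|K_L*\operatorname{div}f|+Mh+J .
$$

Clearly $|f|\le Ch$. We claim that $h\le CR$. Consider the discs $B_j$ that cover a given point and have $d/2<D_j\le d$, with $d$ dyadic. If $B_k$ is one of them, then $(b_k,d)$ is regular and all of them have labels in $I(b_k,d)$. By (6) they contribute at most $Cd$ to $h$. Only values $d<2R$ occur, and summing over them proves the claim.

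The operator $f\mapsto K_L*\operatorname{div}f$ is a sum of products of four Riesz transforms, so it is bounded on $L^p$. The term $J$ is a Marcinkiewicz integral, which we bound by duality [15]. For $g\ge0$,

$$
\int gJ\le C{\sum}'D_j\inf_{B_j}Mg\le C\int h\,Mg\le C_p\|h\|_p\|g\|_{p/(p-1)}.
$$

This proves the bound on $\|H\|_p$.

The stress at $z_i$ from living far dislocations equals

$$
\sum_{\rm far}s_j\big[K_L(z_i-z_j)-K_L(z_i-b_j)\big]+O(r).\tag{9}
$$

Indeed, unborn labels and the terms at $b_j$ cancel in pairs. Dead labels cancel too, except those whose annihilation partner lies in $I$. There are $O(r^2)$ of these, each contributing $O(1/r)$.

By (2) and Taylor's formula, the bracket in (9) is

$$
-d_j\cdot(\nabla K_L*\varphi_j)(w)+O\big(D_j(r+D_j)/\ell_j^3\big).
$$

The errors sum to at most $C(Mh+J)(w)$, because

$$
r\sum_{\rm far}\frac{D_j}{\ell_j^3}\le Cr\int_{|w'-w|>r}\frac{h(w')}{|w'-w|^3}\,dw'\le C\,Mh(w).
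$$

The main terms sum to $-(K_L*\operatorname{div}f)(w)$, apart from the contributions to $f$ of labels in $I$. Each of those is at most $CD_j/(D_j+\ell_j)^2\le C/(D_j+\ell_j)$. By (6), their sum is $O(r\log r)$. ∎

*Close neighbours cannot carry a dislocation far.* The sum in (8) can be arbitrarily large, but its singular terms cancel in the motion of a cluster.

**Lemma 3.** *Let $r\ge R(w,t)$ be dyadic. Suppose that $i$ is alive on $[s,t]$, with $|z_i(s)-w|\le2r$ and $|z_i(t)-z_i(s)|\ge r/12$. Then*

$$
\int_s^t\big[r\log r+H(w,t')\big]dt'\ge cr .
$$

*Proof.* Start from the cluster $\mathcal C=\{i\}$. Whenever a living member of $I(w,r)$ is within $\epsilon$ of a member of $\mathcal C$, add it to $\mathcal C$. Remove members when they die. By (7), there are at most $m$ additions.

Give each member a real horizontal coordinate $X_k$, followed continuously in time. Take $X_i(s)=0$, and place each newcomer within $\epsilon$ of the member that recruited it. Put

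$$
\Phi=\sum_{k\in\mathcal C}\cosh X_k ,
$$

and stop when $\log\Phi$ first reaches $r/100$. This happens by time $t$, since $|X_i(t)|\ge r/12$.

Before the stopping time, $|X_k|\le r/100+1$ and the heights differ by at most $m\epsilon\le1$. All members thus lie within $4r$ of $w$, and (8) applies to them. Moreover $|X_k-X_l|\le r/12\le L/2$, so $|X_k-X_l|\le|z_k-z_l|$.

Since $K_L$ is odd, the forces internal to $\mathcal C$ contribute to $\dot\Phi$ the amount

$$
\sum_{k<l}s_ks_l(\sinh X_k-\sinh X_l)K_L(z_k-z_l)\le C\sum_{k<l}(\cosh X_k+\cosh X_l)\le Cm\Phi .
$$

The other living members of $I(w,r)$ are farther than $\epsilon$ from $\mathcal C$. By (6), they exert a force $O(r\log r)$ on each member. Between jumps, therefore,

$$
\frac{d}{dt}\log\Phi\le C(r\log r+H).
$$

An addition multiplies $\Phi$ by at most $1+e^\epsilon\le4$, and a removal lowers it. Consequently

$$
\frac r{100}\le m\log4+C\int_s^t(r\log r+H)\,dt' .
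$$

For large $r_*$ we have $m\log4\le r/200$, and the lemma follows. ∎

*Closing the estimate.* Define

$$
U(w,t)=R(w,0)+\int_0^t(R\log R+H)(w,s)\,ds .
$$

**Lemma 4.** *There is a constant $A\ge1$ such that $\int\psi(R)\le A\int\psi(AU)$ at every time, for every continuous nondecreasing $\psi$ with $\psi(0)=0$.*

*Proof.* Fix $z$ and $t$. If $R(z,t)=R_0(z)$, then $U(z,t)\ge R(z,t)$. Otherwise choose $k$ maximizing $D_k(t)$ subject to $|z-b_k|\le8D_k(t)$. Put $D=D_k(t)$, so that $D\ge R(z,t)$. We show that $U(w,t)\ge cD$ whenever $|w-b_k|\le D$.

If $R_0(b_k)\ge D/4$ or $R_0(w)\ge D$, then already $R(w,0)\ge D/4$. Assume that neither holds.

Let $j$ satisfy $|w-b_j|\le4D_j(t)$ and $D_j(t)>D$. By maximality, $8D_j<|z-b_j|\le4D_j+9D$, so $D_j<9D/4$. Hence $R(w,t)\le3D$. Choose a dyadic $r\in[3D,6D)$.

Since $D>4R_0(b_k)$, the value $D$ is a true displacement. During its life, $k$ therefore passes from distance $D/4$ to distance $3D/4$ from $b_k$. Throughout this passage $D_k\ge D/4$, so $R(w,\cdot)\ge D/4>r/24$. Lemma 3 applies to the passage and gives $U(w,t)\ge cD$.

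It follows that wherever $R>\alpha$, either $U>c\alpha$ or $M\mathbf 1_{\{U>c\alpha\}}\ge c'$. The weak-type inequality for $M$ gives $|\{R>\alpha\}|\le A|\{AU>\alpha\}|$. Integrating against $d\psi(\alpha)$ completes the proof. ∎

Let $p\ge2$ and $\mu=A^3$. Distinguishing $R\le\mu U$ from $R>\mu U$ gives

$$
U^{p-1}R\log R\le\mu U^p\log(\mu U)+\mu^{1-p}R^p\log R .
$$

Apply Lemma 4 to the last term, using $\mu^{1-p}A^{p+1}\le1$ and $\log U\ge1$. This yields

$$
\int U^{p-1}R\log R\le\Gamma\int U^p\log U ,
$$

with $\Gamma$ independent of $p$. Lemmas 2 and 4 and Hölder's inequality also give $\int U^{p-1}H\le C_p\int U^p$.

Now let the exponent decrease with time, $p(t)=p_1e^{\Gamma(T-t)}$, with $p_1\ge2$. Since $\dot p=-\Gamma p$, the logarithmic terms cancel:

$$
\frac d{dt}\int U^{p(t)}=-\Gamma p\int U^p\log U+p\int U^{p-1}(R\log R+H)\le C_{p_1}\int U^{p(t)} .
$$

All integrands are bounded in each realization, so the differentiation is justified. Grönwall's inequality and Lemma 4 give

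$$
\int R(\cdot,T)^{p_1}\le C_{p_1}\int R(\cdot,0)^{p_1e^{\Gamma T}} .
$$

Average, divide by $L^2$, and use translation invariance and Lemmas 1 and 2. We obtain the central estimate

$$
\langle R(0,T)^p\rangle+\sup_{t\le T}\langle H(0,t)^p\rangle\le C_p\qquad\text{for every }p.\tag{10}
$$

A dislocation that visits $\Lambda$ has $|b_j|\le D_j(T)+1$, and hence $D_j(T)\le R(0,T)$. This proves the first part of Theorem 1.

*Local dissipation.* From now on $I=I(0,r)$ and $H=H(0,t)$, with $r$ a large, deterministic, dyadic number.

The two heights of a proposed pair in $I$ have joint intensity at most $Cr$, and each ranges over a length $O(r)$. We can therefore count near coincidences by the first moment. The probability that two labels of $I$ have heights within $\varepsilon$ is at most

$$
Cr^5\varepsilon .\tag{11}
$$

Two distinct couples, possibly sharing a label, involve at most four proposals and impose two independent constraints. The probability that one has heights within $\varepsilon$ and the other within $\varepsilon'$ is thus at most

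$$
Cr^{10}\varepsilon\varepsilon' .\tag{12}
$$

Let $\Omega_r$ be the event that $R(0,T)\le r$, that $\int_0^TH^4dt\le r^4$, and that all heights in $I$ differ by at least $e^{-\sqrt r}$. By (10) and (11),

$$
\mathbb P(\Omega_r^c)\le C_pr^{-p}\qquad\text{for every }p.\tag{13}
$$

On $\Omega_r$, put $\chi_i=(e^{-|z_i|}-e^{-r})_+$ and consider the local energy of the living dislocations,

$$
\mathcal E=\sum_{i<j}\chi_i\chi_js_is_jW_L(z_i-z_j).
$$

In every nonzero term $|W_L|\le C\sqrt r$. So $|\mathcal E|$, and the sum of all its jumps at births and deaths, are both $O(r^{9/2})$.

Since $|\chi_i-\chi_j|\le|z_i-z_j|$, equations (2), (6) and (8) give, for $|z_i|\le r$,

$$
\sum_{j\ne i}\chi_js_is_jK_L(z_i-z_j)=\chi_iv_i+O(r^2+H).
$$

For these dislocations we also have $|\dot\chi_i|\le(\chi_i+e^{-r})|v_i|$ and $|v_i|\le C(r^2e^{\sqrt r}+H)$. Between jumps, then,

$$
\begin{aligned}
\dot{\mathcal E}&\le-\sum_i\chi_i^2v_i^2+C(r^3+H)\sum_i\chi_i|v_i|+C(1+H)\\
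&\le-\tfrac12\sum_i\chi_i^2v_i^2+Cr^2(r^6+H^2).
\end{aligned}
$$

Integration gives $\int_0^T\sum_i\chi_i^2v_i^2\,dt\le Cr^8$. The window $\Lambda$ holds at most $Cr^2$ dislocations, each with $\chi_i\ge1/3$. By the Cauchy–Schwarz inequality,

$$
Q\le Cr^{10}\quad\text{on }\Omega_r .\tag{14}
$$

Together with (13), this completes the proof of Theorem 1. ∎

*Upper bounds on the bursts.* Fix $0<\delta<10^{-3}$ and take a dyadic $r\in[u^\delta,2u^\delta)$. Call a quantity *negligible* if it is $O(u^{-p})$ for every $p$. In particular, $\mathbb P(\Omega_r^c)$ is negligible.

Suppose that $\Omega_r$ holds, and that at some time $V>u$ and $H\le u^{3/5}$. Some dislocation in $\Lambda$ then has speed above $u/(Cr^2)$. By (8) and (2), another member of $I$ lies within $Cr^4/u$ of it. Hence the event $\mathcal B$, that two heights in $I$ are within $Cr^4/u$, must occur. By (11), $\mathbb P(\mathcal B)\le Cr^9/u$.

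By (10), the mean time during which $H>u^{3/5}$ is negligible. By (14), $\Theta(u)\le Cr^{10}/u^2$ on $\Omega_r$. Thus

$$
\langle\Theta(u)\rangle\le Cr^{19}u^{-3}.\tag{15}
$$

The number of dislocations in $\Lambda$ never exceeds $CR(0,T)^2$. So $\int N\,dt\le Cr^2\Theta(u)$ on $\Omega_r$. The contribution of $\Omega_r^c$ is negligible, by (10), (13) and the Cauchy–Schwarz inequality. Since $\delta$ is arbitrary, both upper bounds in (3) follow.

For the peak we need to control the distant stress at all times simultaneously. Bounding (9) term by term shows that, on $\Omega_r$, equation (8) at $w=0$ also holds with $H$ replaced by

$$
H_*=\int_{|w|>1}\frac{R(w,T)}{|w|^2}\,dw .
$$

This is because $\sum_{\rm far}D_j(T)/\ell_j^2\le C\int_{|w|>1}h(w,T)|w|^{-2}dw\le CH_*$.

Minkowski's inequality and (10) give $\langle H_*^p\rangle^{1/p}\le C_p\log L$. For $L\le e^{\sqrt u}$, the event $H_*>u^{3/5}$ therefore has negligible probability. Apart from negligible events, $V_{\max}>u$ implies $\mathcal B$. This is the upper bound in (4).

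Fix a couple that realizes $\mathcal B$, and suppose that the other dislocations ever contribute more than $u^{2/3}$ to $V$. The same argument produces a different couple with heights within $Cr^4u^{-2/3}$. By (12), this has probability at most

$$
Cr^{18}u^{-5/3}.\tag{16}
$$

*Lower bounds on the bursts.* Let $a\le1/(8u)$ and $\beta=r^{-12}$. Realize the acceptance rule with independent uniform marks, so that a proposal during $[t_1,T]$ with mark below $p_0$ is always accepted.

Let $\Sigma$ be the event that exactly two labels of $I$ have heights in $[-r^{-2},r^{-2}]$, and that they satisfy the following conditions.

- They come from different proposals, both made during $[t_1,t_1+\beta^2]$ and both with marks below $p_0$.
- One is positive and is born in $[0,\beta]^2$.
- The other is negative and is born with $3\beta\le x\le4\beta$. Their height difference $\eta$ satisfies $|\eta|\le1/(16u)$.

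Under the alternative assumption $t_1=0$, we take both from the initial pairs.

The proposals in $I$ with a height in the strip have total intensity $O(1/r)$. The partner of each selected dislocation misses the strip with probability at least $1/2$. The Poisson formula gives $\mathbb P(\Sigma)\ge c\beta^7/u$, and so, by (13),

$$
\mathbb P(\Sigma\cap\Omega_r)\ge cu^{-1-84\delta}.\tag{17}
$$

On this event, while the two dislocations remain in $\Lambda$, all others are at least $r^{-2}/2>a$ away. The two can therefore annihilate only with each other. By (8), each moves under their mutual force $K$ plus a perturbation of size at most $g(t)=C(r^4+H)$, with $\int_0^Tg^4dt\le Cr^{16}$. For $\xi_0\le5\beta$, Hölder's inequality shows that over any time interval of length $\xi_0^2$,

$$
\int g\,dt\le Cr^4\xi_0^{3/2}\le\xi_0/100 .\tag{18}
$$

Once both are present, their horizontal separation $\xi$ thus starts in $[\beta,5\beta]$. As long as $\xi\ge1/(8u)\ge2|\eta|$, they do not annihilate, and

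$$
|\dot\xi+2K(\xi,\eta)|\le2g,\qquad \frac{12}{25\,\xi}\le K(\xi,\eta)\le\frac1\xi .
$$

Start from any value $\xi_0\le5\beta$. For a time $\xi_0^2$, (18) keeps $\xi\le1.02\,\xi_0$, and hence $\dot\xi\le-0.94/\xi_0+2g$. Within that time $\xi$ falls to $\max\{\xi_0/2,1/(8u)\}$. Iterating, it reaches $1/(8u)$ in a total time of at most $34\beta^2$. By (18) the midpoint moves less than $\beta$, so both dislocations stay in $\Lambda$. For large $u$ all this happens before time $T$.

Consider the final passage of $\xi$ from $1/(4u)$ to $1/(8u)$. It lasts at most $1/(16u^2)$, and throughout it $1.92\,u\le K\le8u$. By (18), the perturbation changes $\xi$ by at most $1/(200u)$. The passage therefore lasts at least $0.0075\,u^{-2}$. The times at which $g>u/2$ have total length at most $Cr^{16}u^{-4}=o(u^{-2})$.

Both speeds thus exceed $u$ for a time of at least $u^{-2}/200$. With (17), this proves all the lower bounds in (3) and (4). Dividing (16) by (17) gives $O(u^{-2/3+102\delta})$, which proves the last assertion of Theorem 2. ∎

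*The intermittency spectrum.* By (15), $\langle\int V^ndt\rangle\le C_n$ for $n<3$. Hölder's inequality and Theorem 1 extend this to $\langle Q^k\int V^ndt\rangle\le C_{n,k}$ for every $k\ge0$.

We have $S_\Delta\le\sqrt{\Delta Q}$. By Jensen's inequality, $\int S_\Delta^n\,dt\le\Delta^n\int V^ndt$ for $n\ge1$. Hence, for $1\le n\le q$ and $n<3$,

$$
\int\langle S_\Delta^q\rangle\,dt\le C\Delta^{(q+n)/2}.
$$

Taking $n=q$ when $q<3$, and $n\uparrow3$ otherwise, gives the upper bound in (5).

For the lower bound, use the event (17) with $u=\Delta^{-1/2}$. The final passage fits into a time $\Delta/16$, so $S_\Delta\ge\sqrt\Delta/200$ on an interval of length $\Delta/2$. The probability is at least $\Delta^{1/2+o(1)}$, which gives $\Delta^{(q+3)/2+o(1)}$.

Next take $u=\Delta^{-\gamma}$ with $\gamma>0$ small. With probability at least $u^{-2}$ we have $\int S_\Delta\,dt\ge c\Delta/u$. Jensen's inequality gives the lower bound $c\Delta^{q+\gamma(q+2)}$. Letting $\gamma\to0$ proves Theorem 3. ∎

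These results settle the question of scaling laws for the asymptotic tails. A peak of height $u$ lasts about $u^{-2}$, and accordingly

$$
\nu=2\tau_E^{\rm peak}+1,\qquad \tau_E^{\rm time}=\tau_E^{\rm peak}+1,\qquad \tau_E^{\rm peak}=\tfrac32 .
$$

A histogram of peaks and a histogram of time samples therefore measure different exponents. None of these exponents depends on stress or density, so they cannot by themselves signal a yielding transition. The value $3/2$ agrees with mean-field depinning [3], but that theory has a $v^{-1}$ density for the instantaneous signal, against the exponent 4 found here. For $a=0$, equation (3) and Fatou's lemma also exclude an asymptotic $v^{-3}$ tail on any set of times of positive measure. The cubic law can describe an uncorrelated initial state or an intermediate range of speeds.

The theorems have definite limits. They concern a fixed window, a finite observation time and speeds well below $1/a$. They do not cover pairs created on exactly the same plane. In the simulations of Ref. [1] the mean spacing is only about six annihilation distances, so the fits made there lie outside our asymptotic range. Nor do we claim that bursts detected in ice involve only two dislocations.

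Several questions remain. Can the bounds be made uniform in time, so as to reach stationary creep? Where does the two-body tail give way to collective statistics? Theorem 1 constrains the answers, since the slip in a fixed window over a fixed time is at most $\sqrt{TQ}$ and has no power-law tail, however large the crystal. Scale-free slip avalanches such as those of Ref. [4] must therefore involve growing durations or growing regions.

---

[1] M.-C. Miguel, A. Vespignani, S. Zapperi, J. Weiss and J.-R. Grasso, Nature **410**, 667 (2001).

[2] M. Knapek, T. Tayari, K. Máthis and M. Janeček, arXiv:2608.19126 (2026).

[3] M. LeBlanc, L. Angheluta, K. Dahmen and N. Goldenfeld, Phys. Rev. Lett. **109**, 105702 (2012).

[4] P. D. Ispánovity *et al.*, Phys. Rev. Lett. **112**, 235501 (2014).

[5] I. Groma and B. Bakó, Phys. Rev. B **58**, 2969 (1998).

[6] P. D. Ispánovity, I. Groma, G. Györgyi, F. F. Csikor and D. Weygand, Phys. Rev. Lett. **105**, 085503 (2010).

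[7] L. Angheluta, P. Jeraldo, K. Dahmen and N. Goldenfeld, arXiv:1103.2185 (2011).

[8] M. G. Mora, M. A. Peletier and L. Scardia, arXiv:1409.4236 (2014).

[9] A. Garroni, P. van Meurs, M. A. Peletier and L. Scardia, arXiv:1810.04934 (2018).

[10] A. J. Bray, Phys. Rev. E **55**, 5297 (1997).

[11] J. Fritz and R. L. Dobrushin, Commun. Math. Phys. **57**, 67 (1977).

[12] S. Schochet, Commun. Pure Appl. Math. **49**, 911 (1996).

[13] H. Bahouri and J.-Y. Chemin, Arch. Ration. Mech. Anal. **127**, 159 (1994).

[14] E. M. Stein and G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces* (Princeton, 1971), Chs. II, VI and VII.

[15] C. Fefferman and E. M. Stein, Amer. J. Math. **93**, 107 (1971).
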